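\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{probl}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Cutting Random Point Sets into Singletons.\\
The Exact Order of the Separation Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine, up to absolute constant factors, how many hyperplanes are
needed to separate $n$ random points of the $d$--dimensional cube. For
$2\le d\le\log n$ the answer is $d\,(n^2/\log n)^{1/(d+1)}$, which
improves both the upper and the lower bound of Har-Peled and Jones.
\end{abstract}

\section{Introduction}

\subsection{The bounds of Har-Peled and Jones}

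A set of hyperplanes \emph{separates} a finite set $P\subset\R^d$ if none
of them meets $P$ and no two points of $P$ lie in the same cell of their
arrangement. Let $s(P)$ be the least size of such a set. In the plane,
$n$ points in convex position need about $n/2$ lines, while a
$\sqrt n\times\sqrt n$ lattice needs only about $2\sqrt n$. Computing
$s(P)$ is NP-hard \cite{FMP}. For random sets the following is known.

\begin{prop}[Har-Peled--Jones]\label{HJ}
Fix $d\ge2$ and let $P$ consist of $n$ independent uniform points of
$[0,1]^d$. Then $\E\,s(P)=O(n^{2/(d+1)})$ and, with high probability,
\[
s(P)=\Omega\Bigl(n^{2/(d+1)}\,\frac{\log\log n}{\log n}\Bigr).
\]
\end{prop}
\begin{proof}
See \cite{HJ}.
\end{proof}

Their upper bound comes from a grid, together with one extra hyperplane
for each pair of points which the grid leaves in a common cell. Their lower
bound limits the number of such pairs that one hyperplane can cut. Which
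of the two is the truth? We show that neither is, and we find the correct
order of magnitude.

\subsection{Separation and close pairs}

Elekes \cite{El} used $s(P)$ to measure the dimension of a finite set: he
called $P$ \emph{proper $d$--dimensional} if $s(P)=O(|P|^{1/d})$. In his
work the distance of two points is the number of hyperplanes of the
arrangement that pass between them. Adapting an idea of Solymosi, he
bounded the number of rich lines in $\R^3$ by comparing the total number
of close pairs with the number of close pairs that one line accounts for.

A similar comparison can be made for the separating hyperplanes themselves and the
pairs at distance zero. Roughly speaking, $L$ hyperplanes fixed
in advance leave at least $n^2/L^d$ such pairs, and a hyperplane chosen
after seeing the points can account for about $\log n$ of them. This
suggests the equation $n^2/L^d=L\log n$. The main difficulty is to attain
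this rate until almost all pairs are gone, since the pairs that survive
earlier cuts are no longer independent.

The argument also works if each cell may keep several points. (Algorithms
for problems of this type are studied in \cite{HZ}.)

\begin{defn}
For an integer $r\ge1$, let $s_r(P)$ be the least number of hyperplanes
which avoid $P$ and leave at most $r$ points of $P$ in each cell. Thus
$s_1=s$.
\end{defn}

\subsection{The main result}

Logarithms are to base $2$. We put
\[
\Lambda=\Lambda(n,d,r)=\biggl(\frac{(n/r)^{r+1}}{\log n}\biggr)^{1/(dr+1)} .
\]

\begin{thm}\label{Main}
There are absolute constants $c,C>0$ with the following property. If $P$
consists of $n$ independent uniform points of $[0,1]^d$, then each
statement below holds with probability tending to $1$ as $n\to\infty$,
uniformly in $d$ and $r$.
\begin{enumerate}[(i)]
\item For $2\le d\le\log n$,
\[
c\,d\Bigl(\frac{n^2}{\log n}\Bigr)^{1/(d+1)}\le s(P)\le
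C\,d\Bigl(\frac{n^2}{\log n}\Bigr)^{1/(d+1)} .
\]
\item More generally, for $r\ge1$ and $2\le d\le\log(n/r)$,
\[
c\,d\Lambda\le s_r(P)\le C\,d\Lambda .
\]
\end{enumerate}
The lower bounds hold for every distribution on $\R^d$ which gives measure
zero to each hyperplane.
\end{thm}

In the plane, then, the answer is $\Theta(n^{2/3}/\log^{1/3}n)$. For
$d>\log n$ it is $\Theta(\log n)$: there must be at least $n$ cells, and
(i) applies to the first $\lfloor\log n\rfloor$ coordinates. Part (ii)
also shows when a random set starts to behave like a proper
$d$--dimensional one. For fixed $d$, the obvious lower bound of order
$(n/r)^{1/d}$ is attained if and only if $r=\Omega(\log n)$.

Section~\ref{LowerSect} contains the lower bounds. Section~\ref{StabSect}
treats a planar stabbing problem and ends with the Main
Lemma~\ref{MainLemma}. From this, Theorem~\ref{Main} is deduced in
Section~\ref{ProofSect}.

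\subsection{Red and blue points}

If the points are coloured and only different colours have to be
separated, we save no more than a constant factor.

\begin{thm}
Fix $d\ge2$ and a bounded density of bounded support in $\R^d$. Take $n$
independent points from it and colour them red or blue by independent fair
coins. With probability tending to $1$, the least number of hyperplanes
which avoid the points and make every cell monochromatic is
$\Theta\bigl((n^2/\log n)^{1/(d+1)}\bigr)$.
\end{thm}
\begin{proof}
After an affine map, the density is supported in the unit cube and is at
most some constant $K$. By rejection sampling, our points can be taken,
with probability $1-o(1)$, to be a subset of $\lceil2Kn\rceil$ uniform
points. Theorem~\ref{Main}(i) gives the upper bound. The lower bound is
Remark~\ref{ColourRem}.
\end{proof}

\section{Lower bounds}\label{LowerSect}

In this section the points are drawn independently from a distribution
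which vanishes on hyperplanes. It has no atoms, and almost surely no $d+1$
of the points lie on a hyperplane. We first consider an arrangement which
does not depend on the points.

\begin{lem}\label{Birthday}
Let $Q\ge n/r$ be an integer, and fix an arrangement with at most $Q$
cells. If $n'\ge n/2$ points are drawn, then the probability that no cell
receives more than $r$ of them is at most
\[
2\exp\Bigl(-\Bigl(\frac{n}{50r}\Bigr)^{r+1}Q^{-r}\Bigr).
\]
\end{lem}
\begin{proof}
From each cell cut as many disjoint pieces of measure $1/(2Q)$ as
possible. The leftovers have total measure at most $1/2$, so we obtain at
least $Q$ pieces.

Extend the sample to an infinite sequence, and let $Z$ be an independent
Poisson variable of mean $n/4$. The numbers of points in the pieces, among
the first $Z$ points, are independent Poisson variables of mean
$\lambda=n/(8Q)\le r$. Each of them equals $r+1$ with probability
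\[
q=\frac{e^{-\lambda}\lambda^{r+1}}{(r+1)!}
\ge\Bigl(\frac{\lambda}{2er}\Bigr)^{r+1}
\ge\Bigl(\frac{n}{50rQ}\Bigr)^{r+1}.
\]
By Markov's inequality, $Z\le n'$ with probability at least $1/2$. Hence
the probability $p$ in question satisfies $p/2\le(1-q)^Q\le e^{-qQ}$.
\end{proof}

To handle arrangements which depend on the points, we use sample
compression, a standard device of learning theory \cite{LW}.

\begin{lem}\label{Compress}
Let $P$ have more than $d$ points, no $d+1$ of them on a hyperplane, and
let $h$ be a hyperplane avoiding $P$. There is a hyperplane $h'$ through
$d$ points of $P$ which splits the other points of $P$ in the same way as
$h$.
\end{lem}
\begin{proof}
Consider the affine functions which are non-negative at the points of $P$
on one side of $h$ and non-positive at the rest. They form a non-zero
polyhedral cone in $\R^{d+1}$. This cone contains no line, because $P$
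spans $\R^d$. A function on an extreme ray vanishes at $d$ points of $P$,
and hence at no others. Let $h'$ be its zero set.
\end{proof}

\begin{prop}\label{Lower}
If $n$ is large and $2\le d\le\log(n/r)$, then $s_r(P)>d\Lambda/300$ with
probability at least $1-2/n$.
\end{prop}
\begin{proof}
Put $L=\lfloor d\Lambda/300\rfloor$. If $L<d$, then $L$ hyperplanes make
fewer than $2^d\le n/r$ cells, and we are done. So let $L\ge d$; in
particular $\Lambda\ge300$. The number of cells is at most
\[
\sum_{i\le d}\binom Li\le Q:=\bigl\lfloor(eL/d)^d\bigr\rfloor
\le(\Lambda/100)^d ,
\]
and we may again assume $Q\ge n/r$. Since $\Lambda\le n^{2/3}$ and
$d\le\log n$, we have $dL\le n/2$.

Suppose $s_r(P)\le L$. By Lemma~\ref{Compress}, there are $L$ hyperplanes,
each spanned by $d$ sample points, such that each cell contains at most $r$
of the remaining points. The number of ways to choose the labels of the
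spanning points is at most
\begin{equation}\label{choices}
n^{dL}\le\exp\bigl(d^2\Lambda\log n/300\bigr)
\le\exp\bigl(2^{d-2}\Lambda\log n\bigr).
\end{equation}
Fix these labels and condition on the spanning points. At least $n/2$
independent points remain, so Lemma~\ref{Birthday} applies. As
$r+1\le dr$, its exponent satisfies
\begin{equation}\label{exponent}
\Bigl(\frac n{50r}\Bigr)^{r+1}Q^{-r}
\ge\frac{\Lambda^{dr+1}\log n}{50^{dr}}\Bigl(\frac{100}{\Lambda}\Bigr)^{dr}
\ge2^d\Lambda\log n .
\end{equation}
The union bound, with (\ref{choices}) and (\ref{exponent}), completes the
proof.
\end{proof}

\begin{rem}\label{ColourRem}
Let $r=1$, let $d$ be fixed, and colour the points at random. For large
$n$ the proof above has $L\ge d$ and $Q\ge n$. In Lemma~\ref{Birthday}, a
piece receives exactly one red and one blue point with probability $q/2$.
So the same proof applies to monochromatic cells, with the exponent
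(\ref{exponent}) halved. Half of it is still twice the exponent in
(\ref{choices}). Thus, with probability $1-o(1)$, more than $d\Lambda/300$
hyperplanes are needed to separate the colours.
\end{rem}

\section{Stabbing short segments in $\R^2$}\label{StabSect}

Our aim is to stab about $g\log g$ random short segments in $[0,g]^2$ with
$O(g)$ lines. We work in rounds, in the spirit of R\"odl's nibble
\cite{Ro}. Each round looks at one new digit of the abscissa of each
segment, and uses lines just steep enough for this digit to matter. In
this way every round has independent randomness of its own.

\subsection{Lists and digits}

Throughout this section, $g$ is a sufficiently large power of $4$ and
$\mu=g\log g$. A line \emph{stabs} a segment if it has the two endpoints
strictly on opposite sides.

\begin{defn}\label{ListDef}
A \emph{list} is a finite sequence of triples $(B_i,y_i,\ell_i)$ with
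$B_i\in\{0,\sqrt g,2\sqrt g,\dots,g-\sqrt g\}$, $y_i\in[0,g]$ and
$0<\ell_i\le1$. Two different entries $i,i'$ are \emph{neighbours} if
\[
|B_i-B_{i'}|\le g^{2/3}\quad\text{and}\quad|y_i-y_{i'}|\le g^{1/6}.
\]
A list without neighbours is \emph{spread}.
\end{defn}

Given a list, choose \emph{offsets} $U_i$ independently and uniformly from
$\{0,1,\dots,\sqrt g-1\}$, and put $X_i=B_i+U_i$. Let $S_i$ be any segment
whose endpoints have abscissae in $[X_i,X_i+1]$ and ordinates
$y_i\pm\ell_i/2$. Our lines will depend only on the list and the offsets.

There will be $J=\lceil\log\log g\rceil$ rounds. For $1\le j\le J$ put
\[
h_j=2^{-j},\quad W_j=4^j,\quad D_j=\frac{\sqrt g}{2^{j(j+1)}},\quad
k_j=\Bigl\lfloor\frac{\log g}{16j}\Bigr\rfloor,\quad N_j=W_j^{k_j-1},
\]
and let $D_0=\sqrt g$. Since $g$ is large, the $D_j$ are positive integers
and
\begin{equation}\label{params}
W_jD_j=D_{j-1},\quad W_jN_j\le g^{1/8},\quad W_j\le4\log^2g,\quad
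k_j\ge\frac{\log g}{32j}\ge2 .
\end{equation}
Expand each offset as
\[
U_i=\sum_{j=1}^J\xi_{ij}D_j+R_i,\qquad 0\le\xi_{ij}<W_j,\quad0\le R_i<D_J .
\]
Given the list, all the digits $\xi_{ij}$ are independent, and each is
uniform in its range.

\subsection{Candidates}

In this subsection and the next, we fix a round $j$ and omit it from the
notation. We condition on the list, which is assumed to be spread, and on
the digits of all earlier rounds. Thus
\[
\bar X_i=B_i+\sum_{t<j}\xi_{it}D_t
\]
is known, while $\xi_i=\xi_{ij}$ is random. The abscissa of either
endpoint of $S_i$ has the form
\begin{equation}\label{abscissa}
x=\bar X_i+\xi_iD+\varrho,\qquad0\le\varrho\le D .
\end{equation}

We use the $N$ slopes
\[
a_\sigma=\frac hD\Bigl(1+\frac{\sigma}{WN}\Bigr),\qquad
\sigma=0,1,\dots,N-1 .
\]
Note that $a_\sigma<2h/D\le1$. For an integer $z$, let $l(\sigma,z)$ be
the line $y=a_\sigma x+zh$. Put
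\[
z_{i\sigma}=\Bigl\lfloor\frac{y_i-a_\sigma\bar X_i}{h}\Bigr\rfloor .
\]
We call $i$ a \emph{candidate} for the $W$ lines $l(\sigma,z)$ with
$0\le z_{i\sigma}-z<W$, and we say that $i$ \emph{lands} on the line
$l(\sigma,z_{i\sigma}-\xi_i)$. Candidacy is known in advance, and a
candidate for a line lands on it with probability exactly $1/W$. Since
$|z_{i\sigma}|\le g/h$, at most $2g/h+W\le3g/h$ lines of any one slope
have candidates.

\begin{lem}\label{Land}
If $\ell_i\ge6h$, then every line on which $i$ lands stabs $S_i$.
\end{lem}
\begin{proof}
At the abscissa (\ref{abscissa}), the height of the line
$l(\sigma,z_{i\sigma}-\xi_i)$ minus $y_i$ equals
\[
\bigl(a_\sigma\bar X_i+z_{i\sigma}h-y_i\bigr)+\xi_i(a_\sigma D-h)
+a_\sigma\varrho .
\]
The three terms lie in $(-h,0]$, $[0,h)$ and $[0,2h)$, respectively. Their
sum is therefore less than $3h\le\ell_i/2$ in absolute value. So the line
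passes below the upper endpoint and above the lower one.
\end{proof}

\begin{lem}\label{OneSlope}
For $i\ne i'$, there is at most one slope for which $i$ and $i'$ are
candidates for a common line.
\end{lem}
\begin{proof}
Write $\Delta X=\bar X_i-\bar X_{i'}$ and $\Delta y=y_i-y_{i'}$. A common
line of slope $a_\sigma$ gives $|\Delta y-a_\sigma\Delta X|\le Wh$.
Suppose this holds for two slopes. They differ by at least $h/(DWN)$, so
by (\ref{params})
\[
|\Delta X|\le2W^2ND\le2g^{5/8}.
\]
It follows that $|B_i-B_{i'}|\le2g^{5/8}+\sqrt g\le g^{2/3}$ and
\[
|\Delta y|\le Wh+\frac{2h}{D}\cdot2W^2ND\le5Wg^{1/8}\le g^{1/6}.
\]
Thus $i$ and $i'$ are neighbours, which is impossible in a spread list.
\end{proof}

\subsection{Teams}

\begin{lem}\label{Round}
Let $A$ be a set of $m$ indices, determined by the list and the earlier
digits, with $\ell_i\ge6h$ for all $i\in A$. Using in addition only the
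digits of round $j$, one can choose a set $A'\subseteq A$ and a set
$\mathcal L$ of lines such that each $S_i$ with $i\in A'$ is stabbed by a
line of $\mathcal L$, and
\[
\E|\mathcal L|\le\frac mk,\qquad
\E|A'|\ge\frac35\bigl(m-2^{-j}\mu\bigr).
\]
\end{lem}
\begin{proof}
Before looking at the new digits, divide the candidates from $A$ for each
line into disjoint \emph{teams} of exactly $k$ members, leaving fewer than
$k$ of them unassigned. A team \emph{succeeds} if all its members land on
its line. Let $\mathcal L$ consist of the lines of the successful teams,
and let $A'$ be the union of these teams. The stabbing property follows
from Lemma~\ref{Land}.

Each index is a candidate for $NW$ lines, so there are at most $mNW/k$
teams. Each succeeds with probability $W^{-k}=1/(NW)$. Hence
$\E|\mathcal L|\le m/k$.

Now fix $i\in A$ and condition on $\xi_i$. Let $\nu_i$ be the number of
teams which contain $i$ and whose line is one on which $i$ lands. These
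teams have different slopes, so $\nu_i\le N$. By Lemma~\ref{OneSlope}, no
two of them share a member other than $i$. They therefore succeed
independently, each with probability $W^{-(k-1)}=1/N$. So $i\in A'$ with
conditional probability
\[
1-\Bigl(1-\frac1N\Bigr)^{\nu_i}\ge1-e^{-\nu_i/N}\ge\frac35\cdot\frac{\nu_i}N .
\]
At most $3gN/h$ lines have candidates, so the total size of all teams is
at least $mNW-3gNk/h$. Each membership of $i$ in a team is counted by
$\nu_i$ with probability $1/W$. Consequently
\[
\sum_{i\in A}\frac{\E\,\nu_i}N\ge m-\frac{3gk}{hW}
=m-3\cdot2^{-j}gk\ge m-2^{-j}\mu . \qedhere
\]
\end{proof}

\subsection{All rounds together}

We now allow the list, including its length, to be random. The offsets
remain independent and uniform given the list.

\begin{lem}[Main Lemma]\label{MainLemma}
Suppose that the list is always spread and that
\begin{equation}\label{short}
\E\,\#\{i:\ell_i\le t\}\le2t\mu\qquad\text{for all }t>0 .
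\end{equation}
Then all the segments $S_i$ can be stabbed by a set of lines of expected
size at most $5160\,g$.
\end{lem}
\begin{proof}
Initially all indices are alive. In round $j$, apply Lemma~\ref{Round} to
the set $A$ of living indices with $\ell_i\ge6h_j$, and remove $A'$. The
living set after this round depends only on the list and on the digits of
rounds $1,\dots,j$, as required for the next application.

Let $m_j$ be the expected number of indices alive before round $j$. By
(\ref{short}) with $t=1$, we have $m_1\le2\mu$. By (\ref{short}) with
$t=6h_j$, in round $j$ we have $\E|A|\ge m_j-12\cdot2^{-j}\mu$. Hence
\[
m_{j+1}\le m_j-\frac35\bigl(m_j-13\cdot2^{-j}\mu\bigr)
\le\frac25m_j+8\cdot2^{-j}\mu ,
\]
and induction gives $m_j\le80\cdot2^{-j}\mu$. By (\ref{params}), the
expected number of lines used in the rounds is at most
\[
\sum_{j=1}^J\frac{m_j}{k_j}\le80\cdot32\,g\sum_{j\ge1}j\,2^{-j}=5120\,g .
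\]
Each segment still alive at the end gets a horizontal line of its own.
Their expected number is $m_{J+1}\le40\cdot2^{-J}\mu\le40\,g$.
\end{proof}

\section{Proof of the Main Theorem~\ref{Main}}\label{ProofSect}

Part (i) is the case $r=1$ of part (ii), and the lower bounds are
Proposition~\ref{Lower}. It remains to prove the upper bound in (ii). As in
\cite{HJ}, we start from a grid.

Let $n$ be large. We first note two estimates. Since $n/r\ge2^d$, we have
$\Lambda\ge2(\log n)^{-1/(dr+1)}$, so $\Lambda\ge1$ if $dr>\log\log n$.
If $dr\le\log\log n$, then $n^{1/(dr+1)}$ exceeds any fixed power of
$\log n$, and therefore
\begin{equation}\label{sparse}
\Lambda^d\ge\frac{(n/r)^{1+1/(dr+1)}}{\log n}\ge n\log n .
\end{equation}
In either case there is a power $g$ of $4$ with
$12\Lambda\le g<48\Lambda$. Rescale the cube to $[0,g]^d$ and cut it into
unit \emph{boxes} by $d(g-1)$ hyperplanes. Let $T$ be the least number of
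further hyperplanes needed to leave at most $r$ points in each cell. It
suffices to show that $T=O(g)$ with probability $1-o(1)$. Hyperplanes
which happen to meet $P$ can always be moved slightly, so we ignore this
issue.

The expected number of $q$--element subsets of $P$ that lie in one box is
$\mu_q=\binom nq g^{-d(q-1)}$. Using $r+1\le dr$ and the definition of
$\Lambda$, we get
\begin{equation}\label{tuples}
\mu_{r+1}\le e^{dr}\Bigl(\frac nr\Bigr)^{r+1}g^{-dr}
=\Bigl(\frac{e\Lambda}g\Bigr)^{dr}\Lambda\log n\le4^{-dr}g\log n .
\end{equation}
A box with $v>r$ points can be dealt with by $v-r$ parallel hyperplanes,
each cutting off one point.

\medskip\noindent
\textbf{Case I: $dr>\log\log n$.}
Since $v-r\le\binom v{r+1}$, the bound (\ref{tuples}) gives
$\E T\le\mu_{r+1}\le g/\log n$. By Markov's inequality, $T\le g$ with
probability at least $1-1/\log n$.

\medskip\noindent
\textbf{Case II: $dr\le\log\log n$.}
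By (\ref{sparse}) we have $g^d\ge n\log n$. In particular
$\log n\le d\log g$, and $g\ge n^{1/\log\log n}$ is large. Also
$g\le48n^{2/3}\le n$. With $\mu=g\log g$, the bound (\ref{tuples}) now
gives
\[
\mu_{r+1}\le\mu,\qquad\mu_{r+2}\le\mu_{r+1}\frac n{g^d}\le g .
\]
For $v\ge r+2$ we have $v-r\le2\binom v{r+2}$. So the boxes with at least
$r+2$ points cost at most $2g$ hyperplanes in expectation.

Call a box \emph{critical} if it has exactly $r+1$ points. In each
critical box take the two points with the smallest labels, and project the
segment between them to the plane of the first two coordinates $x,y$. If a
line $l$ stabs the projection, then the hyperplane $l\times\R^{d-2}$ leaves
at most $r$ points of the box on each side. So it is enough to stab these
projections.

Group the boxes into \emph{bars}. A bar consists of $\sqrt g$ consecutive
boxes in the $x$--direction, with $x$--range $[B,B+\sqrt g]$ for a multiple
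$B$ of $\sqrt g$. To the $i$th critical box, in the order of smallest
labels, assign the triple $(B_i,y_i,\ell_i)$. Here $B_i$ comes from its
bar, and $y_i\pm\ell_i/2$ are the ordinates of its two chosen points. Its
offset $U_i$ is its position in the bar. We check the hypotheses of the
Main Lemma in three steps.

\emph{Neighbours.} For a given box, at most
$3g^{2/3}\cdot3g^{1/6}\cdot g^{d-2}$ boxes can produce a neighbour in the
sense of Definition~\ref{ListDef}. Two given boxes are both critical with
probability at most
\[
\Bigl(\binom n{r+1}g^{-d(r+1)}\Bigr)^2\le\mu^2g^{-2d}.
\]
Hence the expected number of entries which have a neighbour is at most
$9g^{-7/6}\mu^2\le g$. We give each of them a hyperplane of its own and
delete it. The remaining list is spread. In particular, its entries belong
to different bars.

\emph{Short segments.} Given which points fall in which boxes, the points
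are independent and uniform in their boxes. Thus $\ell_i\le t$ has
conditional probability at most $2t$. The expected number of critical
boxes is at most $\mu$, so (\ref{short}) holds before the deletion, and
hence after it.

\emph{Offsets.} Apply to each bar an independent uniform cyclic shift of
its boxes, moving the points along with the boxes. Every fixed choice of
shifts preserves volume, so the shifted sample has the same distribution
as the original one. The shifts change neither the triples nor the set of
deleted entries. As the remaining entries lie in different bars, their
offsets after the shifts are independent and uniform, given the original
sample. So the offsets are independent and uniform given the list.

The Main Lemma~\ref{MainLemma} therefore applies, and altogether
\[
\E T\le2g+g+5160\,g .
\]

Finally we show that $T$ is concentrated. Let $T_p$ be the value of $T$,
for the same grid, when the $p$th point is deleted. Putting this point
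back overloads at most one cell, and only by one point. Thus
$0\le T-T_p\le1$. Moreover $T=T_p$ unless the box of the $p$th point
contains more than $r$ points. The Efron--Stein inequality
\cite[Theorem~3.1]{BLM} states that
$\operatorname{Var}T\le\sum_p\E(T-T_p)^2$ whenever $T$ is a
square-integrable function of independent variables and $T_p$ does not
depend on the $p$th of them. Since $v\le(r+1)\binom v{r+1}$ for $v>r$, we
obtain
\[
\operatorname{Var}T\le(r+1)\mu_{r+1}\le(r+1)\,g\log g .
\]
By Chebyshev's inequality, $T>\E T+g$ has probability at most
$(r+1)(\log g)/g$. This tends to $0$, because $r\le\log\log n$ and
$g\ge n^{1/\log\log n}$.

\medskip
In both cases $s_r(P)\le dg+5164\,g=O(d\Lambda)$ with probability
$1-o(1)$. \qed

\section*{Concluding remarks}

We have not tried to optimize the constants, and our two arguments do not
determine the leading coefficient.

\begin{probl}
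For fixed $d\ge2$ and uniform points of the cube, does
$s(P)\big/(n^2/\log n)^{1/(d+1)}$ converge in probability? If so, what is
the limit in the plane?
\end{probl}

The construction of Sections~\ref{StabSect} and~\ref{ProofSect} takes
polynomial time, and the expected number of hyperplanes it uses is within a
constant factor of the typical optimum. For arbitrary planar sets, the
algorithm of \cite{HJ} loses a logarithmic factor.

\begin{probl}
Can $s(P)$ be approximated within a constant factor, in polynomial time,
for every finite $P\subset\R^2$?
\end{probl}

\end{document}
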